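\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\ba}{\mathbf a}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\fin}{f_{\rm in}}
\newcommand{\fout}{f_{\rm out}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Sparse random environments in higher dimensions]{Random walks in a sparse random environment in higher dimensions: homogenization of ergodic membranes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Some parallel hyperplanes of $\Z^d$, $d\geq2$, are marked. A nearest neighbor random walk is simple and symmetric away from them, and every marked site carries its own random drift, of arbitrary direction and strength. When the marked hyperplanes form a slab (a membrane), we prove a quenched invariance principle for every stationary, ergodic and uniformly elliptic environment on the slab. No independence, symmetry, reversibility or smallness is assumed. The limit is a skew Brownian motion which slides along the membrane, with deterministic coefficients. When the hyperplanes are marked by a renewal process with infinite mean and the drifts push the walk forward, we obtain a diffusive limit built from obliquely reflected Brownian motions with random directions of reflection. Both results rest on a new integrability estimate for harmonic functions, which provides an invariant density for the environment seen from the particle.
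\end{abstract}

\keywords{Environment seen from the particle, oblique reflection, quenched invariance principle, random membrane, sparse random environment}
\subjclass[2020]{Primary: 60K37; Secondary: 60F17, 60J55, 42B37}
\maketitle

\section{Introduction}\label{intro}

What happens to a simple random walk (SRW) when random drifts are switched on along a thin set of sites? On the line much is known. Matzavinos, Roitershtein and Seol \cite{MRS} proposed to place the drifts at the points of a renewal process. Limit theorems for this random walk in a sparse random environment (RWSRE) were obtained in \cite{BDIMR} for gaps of finite mean, and by Buraczewski, Dyszewski, Iksanov and Marynych \cite{BDIM} for gaps of infinite mean. Quenched results and local times are treated in \cite{BDK,Kol}. These works use explicit formulae and a branching process, both special to nearest neighbor walks on $\Z$. Our purpose is to pass to $\Z^d$, where the walk is not reversible and neither tool is available.

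We begin with the general setting. Let $d\geq2$ and $m=d-1$. A site of $\Z^d$ is written $x=(z,y)$, where $z\in\Z$ is its \emph{level} and $y\in\Z^m$ is its \emph{tangential coordinate}. Put $e_1=(1,0)$, and let $\mathcal P$ be the set of probability vectors indexed by the $2d$ unit vectors. An environment is an element $\omega$ of $\Omega=\mathcal P^{\Z^d}$, chosen according to a law $P$ with expectation $E$. Under the quenched law $\P^x_\omega$ the walk $X=(X_n)_{n\in\N_0}$ is the Markov chain with $X_0=x$ and
$$\P^x_\omega\{X_{n+1}=X_n+e\,|\,X_0,\ldots,X_n\}=\omega_{X_n}(e),\qquad |e|=1.$$
Averaging $\P_\omega=\P_\omega^0$ over $\omega$ gives the annealed law $\P$.

In our model certain levels are \emph{marked}, and $\omega_x(e)=1/(2d)$ at all sites of the other levels. On a marked level the vector $\omega_x$ varies randomly from site to site. We consider two arrangements. In the first the marked levels form an interval, and we speak of a \emph{membrane}. In the second they are the points of a renewal process with infinite mean. Following \cite{BDIM}, we then call the environment \emph{strongly sparse}.

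The main difficulty is already present for one marked level. By time $n$ the walk visits it about $n^{1/2}$ times, so the drifts contribute on exactly the diffusive scale. To find their contribution one has to know which sites of the hyperplane are visited. This depends on the tangential drifts, which may steer the walk towards atypical parts of the environment on every scale. We show that they cannot succeed: the environment seen from the particle always has an invariant law equivalent to $P$.

Two continuous models are closely related. One is Brownian motion in a half-space with a rough, rapidly oscillating direction of reflection. The other is its trace on the boundary, a Cauchy process with a bounded drift. For the latter the drift and the noise scale in the same way, so a large drift is not a perturbation on any scale. Our main estimate, Proposition \ref{prop:key}, is a statement about these continuous models.

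The paper is organized as follows. Section \ref{sec:main} contains the results and a comparison with earlier work. In Section \ref{sec:chain} we introduce a Markov chain on the faces of a membrane. Section \ref{sec:strategy} outlines the argument. The integrability estimate is proved in Section \ref{sec:int}, and the theorems in Section \ref{sec:proofs}.

\section{Main results}\label{sec:main}

\subsection{Preliminaries and notation}

Let $B$ be a standard Brownian motion in $\R^d$. For $\ba=(\gamma,v)\in[-1,1]\times\R^m$ consider the equation
\begin{equation}\label{skew}
Y(t)=B(t)+\ba L(t),\qquad t\geq0,
\end{equation}
where $L$ is the symmetric local time at zero of the first coordinate $Y_1$. By a theorem of Harrison and Shepp \cite{HS}, the first coordinate of \eqref{skew} has a pathwise unique strong solution, the skew Brownian motion. The other coordinates are then explicit. We denote the solution by $Y^{\ba}$. For $\gamma=1$ it is a Brownian motion in a half-space, reflected in the direction $(1,v)$.

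We extend $X$ to real times by linear interpolation and put
$$X^N(t)=\frac{\sqrt d}{N}\,(X_{N^2t}-X_0),\qquad t\geq0.$$
Weak convergence in $C([0,\infty),\R^d)$, with the locally uniform topology, is denoted by $\Rightarrow$. The tangential shifts are $(\theta_y\omega)_x=\omega_{x+(0,y)}$, $y\in\Z^m$. The letters $c$ and $C$ stand for positive constants whose values may change.

\subsection{Results for a membrane}

Fix $w\in\N_0\cup\{\infty\}$. The membrane is the set $\mathbb M=\{(z,y):-w\leq z\leq0\}$. If $w<\infty$, its set of sides is $I=\{+1,-1\}$, and the corresponding \emph{faces} are the levels $0$ and $-w$. If $w=\infty$, then $I=\{+1\}$ and the only face is the level $0$. Let $\tau$ be the exit time of $X$ from $\mathbb M$. Our assumptions are:
\begin{itemize}\itemsep2mm
\item[(M1)] $\omega_x(e)=1/(2d)$ for all $x\notin\mathbb M$ and all $e$;
\item[(M2)] $P$ is stationary and ergodic under $(\theta_y)_{y\in\Z^m}$;
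\item[(M3)] there is a constant $K$ such that, $P$-a.s., $\E_\omega^x\tau^{d+1}\leq K$ for all $x$ on the faces; if $w<\infty$, then also $\omega_x(\pm e_1)>0$ for all $x$.
\end{itemize}
For $w<\infty$ condition (M3) holds as soon as $\omega_x(\pm e_1)\geq\kappa$ for a constant $\kappa>0$. The case $w=\infty$ is needed for strongly sparse environments.

\begin{thm}\label{thm:1}
Assume {\rm(M1)--(M3)}. There is a deterministic vector $\ba=(\gamma,v)$, with $|\gamma|<1$ if $w<\infty$ and $\gamma=1$ if $w=\infty$, such that for $P$-almost every $\omega$
$$X^N~\Rightarrow~Y^{\ba}\quad\text{under }\P_\omega,\qquad N\to\infty.$$
Moreover, for $P$-almost every $\omega$ the same convergence holds under $\P_\omega^{x_N}$ for every sequence of sites $x_N$ on the faces with $|x_N|=O(N)$.
\end{thm}

The vector $\ba$ is an average with respect to the measure provided by the next result; see \eqref{defa}. Each time the walk enters the membrane, record the side $\varepsilon$ from which it enters and the environment $\theta_y\omega$, where $y$ is its tangential coordinate. The pairs so obtained form a Markov chain on $\Omega\times I$, which we call the \emph{environment chain}. Let $P_I$ be the product of $P$ and the counting measure on $I$.

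\begin{thm}\label{thm:2}
Assume {\rm(M1)--(M3)}. The environment chain has exactly one invariant probability measure $Q$ that is absolutely continuous with respect to $P_I$. This measure is ergodic and equivalent to $P_I$, and
$$\|{\rm d}Q/{\rm d}P_I\|_{L^p(P_I)}\leq C,$$
where $p>1$ and $C$ depend only on $d$ and $K$.
\end{thm}

\subsection{Results for strong sparsity}\label{sec:sparse}

Let $(\xi_k)_{k\in\Z}$ be independent copies of a positive integer random variable $\xi$. The marked levels are $S_k$, $k\in\Z$, where $S_0=0$ and $S_k-S_{k-1}=\xi_k$. Independently, let $(\mu_k)_{k\in\Z}$ be independent copies of a random probability measure $\mu$ on $\mathcal P^{\Z^m}$ which is a.s.\ stationary and weakly mixing. Given both sequences, the fields $(\omega_{(S_k,y)})_{y\in\Z^m}$, $k\in\Z$, are independent with laws $\mu_k$. Denote by $\rho_k$ the essential supremum of $\omega_x(-e_1)/\omega_x(e_1)$ under $\mu_k$, and by $\rho$ a generic copy. We assume:
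\begin{itemize}\itemsep2mm
\item[($\xi$)] $t\mapsto P\{\xi>t\}$ is regularly varying at $\infty$ of index $-\beta$, where $\beta\in(0,1)$;
\item[($\rho$)] $\omega_x(e_1)\geq\kappa$ a.s.\ for all $x$ and a constant $\kappa>0$, and $E\rho^\beta<1$.
\end{itemize}
For example, the vectors at the marked sites may be independent and identically distributed (iid), with the first component of the drift bounded away from zero. Alternatively, $\omega_x(\pm e_1)$ may depend only on the level. The level of the walk is then a lazy version of the RWSRE of \cite{BDIM}. In both examples the tangential drifts are unrestricted.

Condition on $\mathcal D=(\xi_k,\mu_k)_{k\leq0}$ and erase all marks on the positive levels. By Lemma \ref{lem:half} the result satisfies (M1)--(M3) with $w=\infty$. Theorem \ref{thm:1} assigns to it a vector $(1,v(\mathcal D))$. Let $\nu$ be the law of $v(\mathcal D)$, and let $\mathcal N=\sum_j\delta_{(t_j,h_j,v_j)}$ be a Poisson random measure on $(0,\infty)^2\times\R^m$ with intensity
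$${\rm d}t\otimes\beta h^{-\beta-1}{\rm d}h\otimes\nu({\rm d}v).$$
Given $\mathcal N$, take independent processes $Y^j$ distributed as $Y^{(1,v_j)}$, and let $\sigma_j$ be the time at which $Y^j_1$ reaches $h_j$. Run these stopped processes one after another, in the order of the $t_j$:
\begin{equation}\label{concat}
\mathcal Y(t)=\sum_jY^j\Big(\Big(t-\sum_{i:\,t_i<t_j}\sigma_i\Big)^+\wedge\sigma_j\Big),\qquad t\geq0.
\end{equation}
We shall see that the series converges locally uniformly. Let $\mathbf Q_{\mathcal N}$ be the conditional law of $\mathcal Y$ given $\mathcal N$.

\begin{thm}\label{thm:3}
Assume $(\xi)$ and $(\rho)$. As $N\to\infty$, the random probability measure $\P_\omega\{X^N\in\cdot\}$ converges in distribution to $\mathbf Q_{\mathcal N}$. In particular, $X^N\Rightarrow\mathcal Y$ under $\P$.
\end{thm}

Thus the disorder within the marked hyperplanes averages out. What survives is a random family of one-way barriers, each with its own direction of reflection. The annealed law of the time at which $\mathcal Y_1$ reaches $1$ is that of the variable $2\chi$ in \cite[Theorem 2.1, case (A)]{BDIM}.

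The law $\nu$ is nondegenerate in general. For instance, suppose that $\omega_x$ is constant on each level $S_k$, with $\omega_x(e_1)=\lambda_k$ and tangential drift $u_k$. Then $v(\mathcal D)$ is the perpetuity $\sum_{k\leq0}\lambda_k^{-1}u_k\rho_{k+1}\cdots\rho_0$. This example also explains the exponent $\beta$ in $(\rho)$, in place of $\beta/2$ in \cite{BDIM}. If one coordinate of $u_k$ is bounded below by a positive constant and $E\rho^\beta\geq1$, then $E|v(\mathcal D)|^\beta=\infty$ and the series \eqref{concat} diverges. We do not treat that regime, nor the boundary case $\beta=1$.

\subsection{Comparison to earlier limit theorems}

On $\Z$, finitely many perturbed sites produce a skew Brownian motion whose parameter depends on the particular perturbation; see \cite{HS} and the survey \cite{Pil}. For $d\geq2$ finitely many perturbed sites are invisible in the limit \cite{ST,PS}.

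The work closest to Theorem \ref{thm:1} is that of Bogdanskii, Pavlyukevich and Pilipenko \cite{BPP}. They obtain the limit \eqref{skew} for a \emph{periodic} hyperplane, where the environment chain has finitely many states. They also treat an iid hyperplane \emph{without tangential steps}, where the visited sites form a random walk independent of the environment. As far as we know, Theorem \ref{thm:1} is new already for one hyperplane with iid vectors that allow tangential steps, and already in its annealed form. We know of no earlier multidimensional version of Theorem \ref{thm:3}.

For walks in a random environment on the whole of $\Z^d$, invariant densities are available in special classes. These include reversible and doubly stochastic environments \cite{Koz,KT}, balanced environments \cite{Law}, Dirichlet environments \cite{Sab} and ballistic iid environments in high dimension \cite{BCR}. The invariance principle of \cite{BK} requires independence, isotropy and weak disorder. For general ergodic environments even the directional zero--one law fails \cite{BZZ}. Theorems \ref{thm:1} and \ref{thm:2} show that for a flat perturbation of codimension one, ergodicity and uniform ellipticity suffice.

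In the continuum, rough oblique reflection in the \emph{plane} was analyzed by complex methods in \cite{BCMR}. For $m=1$ the two functions in Proposition \ref{prop:key} are conjugate, and the proposition is a form of Zygmund's theorem on analytic functions with values in a sector \cite{Zyg}. In higher dimensions H\"older estimates for the Cauchy process with bounded drift are due to Silvestre \cite{Sil}. Guillen and Schwab \cite{GS} homogenized oscillating oblique boundary conditions with periodic coefficients by passing to the boundary operator.

Our proofs borrow three ideas. The route from periodic approximations to an invariant density is that of Lawler \cite{Law} and Kozlov \cite{Koz}. The use of a nonlinear function of a harmonic system follows Stein and Weiss \cite{SW}. The expectation that a differential constraint together with a cone condition prevents concentration comes from De Philippis and Rindler \cite{DPR}.

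\section{An associated Markov chain}\label{sec:chain}

\subsection{The construction}

Assume (M1)--(M3) and start the walk on a face. Its path alternates between two kinds of segments. A \emph{sojourn} starts on a face and lasts until the walk leaves $\mathbb M$. A \emph{flight} starts where a sojourn has ended and lasts until the walk returns to $\mathbb M$. Sojourns are finite by (M3). Flights are finite because the level of a SRW is recurrent.

For $j\in\N_0$, let $\varepsilon_j\in I$ and $y_j\in\Z^m$ be the side and the tangential coordinate at the beginning of the $(j+1)$st sojourn. For $j\geq1$, $\varepsilon_j$ is also the side on which the $j$th sojourn ends. We write $\P_\omega^{\varepsilon,y}$ for the law of the walk with $(\varepsilon_0,y_0)=(\varepsilon,y)$. Put
$$D_j=\big(\varepsilon_j,\ \text{tangential displacement during the $j$th sojourn}\big)\in\Z^d,\qquad j\in\N,$$
and $q_\omega(\varepsilon;\varepsilon',y)=\P_\omega^{\varepsilon,0}\{D_1=(\varepsilon',y)\}$. By (M3),
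\begin{equation}\label{mom}
\sum_{\varepsilon',y}q_\omega(\varepsilon;\varepsilon',y)|y|^{d+1}\leq K.
\end{equation}
The tangential displacements of the flights are iid, with a symmetric law $H$ that does not depend on $\omega$. The environment chain is $(\theta_{y_j}\omega,\varepsilon_j)_{j\in\N_0}$, and its transition operator is
$$\Pi G(\omega,\varepsilon)=\sum_{\varepsilon',y,y'}q_\omega(\varepsilon;\varepsilon',y)H(y')\,G(\theta_{y+y'}\omega,\varepsilon').$$
Once Theorem \ref{thm:2} is proved, we define
\begin{equation}\label{defa}
\ba=(\gamma,v)=\int\E_\omega^{\varepsilon,0}D_1\ Q({\rm d}\omega,{\rm d}\varepsilon).
\end{equation}

\subsection{The flights}

The law $H$ is the Poisson kernel of a discrete half-space, seen from distance one. It is strictly positive. By \cite[Theorem 8.1.2]{LL} there is $c_H>0$ such that
\begin{equation}\label{H}
H(y)=c_H|y|^{-d}+O(|y|^{-d-1}),\qquad |y|\to\infty.
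\end{equation}
Writing $\langle y\rangle=1+|y|$, we therefore have, for $y\in\Z^m$ and $r\geq1$,
\begin{equation}\label{H2}
c\langle y\rangle^{-d}\leq H(y)\leq C\langle y\rangle^{-d},\qquad \sum_{|y|>r}H(y)\leq\frac Cr,\qquad\sum_{|y|\leq r}|y|^2H(y)\leq Cr.
\end{equation}
By (M3), a sojourn ends on each side with positive probability. Hence \emph{all} one-step transition probabilities of the chain $(\varepsilon_j,y_j)$ are positive.

\section{The strategy of the proofs}\label{sec:strategy}

Up to negligible errors, the walk is the sum of a SRW and of $D_1+\ldots+D_\ell$, where $\ell$ is the number of sojourns made so far. This number is the local time of a reflected random walk and is not affected by the environment. So Theorem \ref{thm:1} reduces to a law of large numbers for $(D_j)$, and hence to Theorem \ref{thm:2}. To construct $Q$ we make the environment periodic and bound the invariant density in $L^p$, uniformly in the period. For balanced walks such a bound comes from the Aleksandrov--Bakelman--Pucci maximum principle \cite{Law}, which does not apply here.

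By \eqref{H}, the chain $(y_j)$ resembles a Cauchy process with a bounded drift $b$. An invariant density $f$ of that process satisfies $(-\Delta)^{1/2}f+\dv(bf)=0$. Extend \emph{both} $f$ and the current $bf$ harmonically to a half-space, and call the extensions $U$ and $V$. The nonlocal equation becomes the local relation $\partial_tU=\dv V$. The bound on $b$ becomes the cone condition $|V|\leq\Lambda U$.

The ratio $V/U$ is the drift averaged on the scale $t$ with the weight $f$. It is bounded, and it is a martingale for the Brownian motion $h$-transformed by $U$. So its fluctuations are square summable over the scales. An integration by parts shows that they dominate the fluctuations of $\log U$ on each scale, with a constant independent of $\Lambda$; this is inequality \eqref{rellich}. Thus the density can accumulate only a bounded amount of irregularity over all scales together.

For Theorem \ref{thm:3} we cut the path at the first visits to the marked levels. The short gaps are negligible. While the walk crosses a long gap, everything behind it acts as one membrane of infinite width. The walk arrives at this membrane at a point which depends on the environment. For this reason we need the uniformity in the starting point in Theorem \ref{thm:1}.

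\section{The integrability of invariant densities}\label{sec:int}

\subsection{An inequality for harmonic functions}

Let $\mathbb T=\R^m/M\Z^m$ for some $M>0$. Integrals over $\mathbb T$ are taken with respect to the uniform probability measure. On $[0,\infty)\times\mathbb T$, with variables $(t,y)$, the operators $\nabla$ and $\Delta$ act on all variables, whereas $\nabla_y$, $\Delta_y$ and $\dv$ act on $y$ only.

\begin{prop}\label{prop:key}
Let $U\colon[0,\infty)\times\mathbb T\to(0,\infty)$ and $V\colon[0,\infty)\times\mathbb T\to\R^m$ be smooth, bounded and harmonic. Assume that, for some $\Lambda\geq1$,
$$\partial_tU=\dv V,\qquad|V|\leq\Lambda U,\qquad\int_{\mathbb T}U(0,\cdot)=1.$$
Then $\int_{\mathbb T}U(0,\cdot)^p\leq2$ for $p=1+1/(4m\Lambda^2)$.
\end{prop}

\begin{proof}
Put $\varphi=\log U$ and $F=V/U$. The assumptions give
\begin{equation}\label{eqs}
\Delta F_i=-2\nabla\varphi\cdot\nabla F_i,\qquad\partial_t\varphi=\dv F+F\cdot\nabla_y\varphi.
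\end{equation}
Fix $t$. Since $-\Delta_yU=\partial_t^2U=\dv\partial_tV$, two integrations by parts yield
$$(p-1)\int_{\mathbb T}U^p|\nabla_y\varphi|^2=\int_{\mathbb T}U^{p-1}\dv\partial_tV=-(p-1)\int_{\mathbb T}U^p\,\nabla_y\varphi\cdot(\partial_tF+F\partial_t\varphi).$$
On the right we substitute $F\cdot\nabla_y\varphi=\partial_t\varphi-\dv F$ and obtain
$$\int_{\mathbb T}U^p|\nabla\varphi|^2=\int_{\mathbb T}U^p\big(\partial_t\varphi\,\dv F-\nabla_y\varphi\cdot\partial_tF\big).$$
We have $(\dv F)^2+|\partial_tF|^2\leq m|\nabla F|^2$, where $|\nabla F|^2=\sum_i|\nabla F_i|^2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{rellich}
\int_{\mathbb T}U^p|\nabla\varphi|^2\leq m\int_{\mathbb T}U^p|\nabla F|^2.
\end{equation}

Next, $\Delta(U^p)=p(p-1)U^p|\nabla\varphi|^2$. The first relation in \eqref{eqs} gives
$$\Delta(U^p|F|^2)=U^p\Big(p(p-1)|F|^2|\nabla\varphi|^2+2(p-1)\nabla\varphi\cdot\nabla|F|^2+2|\nabla F|^2\Big).$$
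The middle term in the parentheses is at least $-4(p-1)|F||\nabla\varphi||\nabla F|$. Minimizing over the value of $|F||\nabla\varphi|$ and using $p\leq4/3$, we find
$$\Delta(U^p|F|^2)\geq\Big(2-\frac{4(p-1)}p\Big)U^p|\nabla F|^2\geq U^p|\nabla F|^2.$$
Now consider
$$\Phi(t)=\int_{\mathbb T}U^p\big(mp(p-1)|F|^2-1\big).$$
Its second derivative is the integral of the Laplacian of the integrand. By the last two estimates,
$$\Phi''(t)\geq p(p-1)\int_{\mathbb T}U^p\big(m|\nabla F|^2-|\nabla\varphi|^2\big)\geq0.$$
A bounded convex function on $[0,\infty)$ is nonincreasing. Since $U(t,\cdot)\to1$ uniformly as $t\to\infty$, it follows that $\Phi(0)\geq-1$. On the other hand, $mp(p-1)|F|^2\leq p/4\leq1/2$, whence $\Phi(0)\leq-\frac12\int_{\mathbb T}U(0,\cdot)^p$.
\end{proof}

\subsection{Periodic membranes}

Let $\pi_t(y)=c_\pi t(t^2+|y|^2)^{-d/2}$, $y\in\R^m$, be the Poisson kernel of the continuous half-space. Let $\iota$ be the indicator of $[-1/2,1/2]^m$, and put
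$$g=\pi_1*\iota,\qquad\dot g=(\partial_t\pi_t|_{t=1})*\iota.$$
Then $c\langle y\rangle^{-d}\leq g(y)\leq C\langle y\rangle^{-d}$. For a function $f$ on $\Z^m$ we write $f*g=\sum_uf(u)g(\cdot-u)$. We shall use repeatedly that the convolution of two functions bounded by $\langle y\rangle^{-d}$ is bounded by $C\langle y\rangle^{-d}$. The next lemma says that a flight differs from the Cauchy generator only by a current of the admissible size.

\begin{lem}\label{lem:kernel}
There is an integrable vector field $Z$ on $\R^m$ such that $\pi_1*|Z|\leq Cg$ and, in the sense of distributions,
$$\frac{c_H}{c_\pi}\,\dot g=H*g-g+\dv Z.$$
\end{lem}

\begin{proof}
Both $g$ and $\dot g$ equal $c_\pi|y|^{-d}+O(|y|^{-d-1})$ at infinity. We claim that
\begin{equation}\label{conv}
H*g(y)=(c_H+c_\pi)|y|^{-d}+O(|y|^{-d-1}).
\end{equation}
Indeed, $H*g(y)=\int h(u)\pi_1(y-u)\dd u$, where $h=H*\iota$. The functions $h$ and $\pi_1$ are bounded even probability densities. They have expansions of the form \eqref{H}, with constants $c_H$ and $c_\pi$. On the set $\{|u|\leq|y|/2\}$,
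$$\pi_1(y-u)=c_\pi|y|^{-d}+(\text{a term linear in }u)+O\big(|u|^2|y|^{-d-2}+|y|^{-d-1}\big).$$
Over this set $h$ has mass $1-O(1/|y|)$, mean zero and second moment $O(|y|)$. So the set contributes $c_\pi|y|^{-d}+O(|y|^{-d-1})$. In the same way, $\{|y-u|\leq|y|/2\}$ contributes $c_H|y|^{-d}+O(|y|^{-d-1})$. On the remaining set $\pi_1(y-u)=O(|y|^{-d})$ and $h$ has mass $O(1/|y|)$. This proves \eqref{conv}.

Consequently, $\psi=(c_H/c_\pi)\dot g-H*g+g$ satisfies $|\psi(y)|\leq C\langle y\rangle^{-d-1}$. Also, $\int\psi=0$. Define
$$Z(y)=-y\int_1^\infty\psi(ry)r^{m-1}\dd r.$$
For a test function $\phi$,
$$\int\psi\phi=\int\psi(u)(\phi(u)-\phi(0))\dd u=\int_0^1\!\!\int\psi(u)\,u\cdot\nabla\phi(su)\dd u\dd s=-\int Z\cdot\nabla\phi,$$
so $\dv Z=\psi$. Finally, $|Z(y)|\leq C|y|^{1-m}$ for $|y|\leq1$ and $|Z(y)|\leq C|y|^{-d}$ for $|y|\geq1$. These bounds imply that $Z$ is integrable and that $\pi_1*|Z|\leq Cg$.
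\end{proof}

\begin{prop}\label{prop:per}
Let $M\in\N$. For $y\in\Z^m$ let $q(y,\cdot)$ be a probability distribution on $\Z^m$ with $\sum_uq(y,u)|u|^{d+1}\leq K$, depending $M$-periodically on $y$. Let $\fin$ and $\fout$ be nonnegative $M$-periodic functions on $\Z^m$ with mean one such that
\begin{equation}\label{balance}
\fout(y')=\sum_y\fin(y)q(y,y'-y),\qquad\fin=H*\fout.
\end{equation}
Then the mean of $\fin^p$ over a period is at most $C$, where $p>1$ and $C$ depend only on $d$ and $K$.
\end{prop}

\begin{proof}
By the first relation in \eqref{balance}, $(\fin-\fout)*g=\dv J$, where
$$J=\sum_{y,u}\fin(y)q(y,u)\,u\int_0^1g(\cdot-y-su)\dd s.$$
Since $g(y-su)\leq C\langle u\rangle^dg(y)$ for $s\in[0,1]$, the moment assumption gives
$$|J|\leq C\fin*g=C\fout*(H*g)\leq C\fout*g.$$
Lemma \ref{lem:kernel} and the second relation in \eqref{balance} yield
$$\fout*\dot g=\dv J',\qquad\text{where }J'=\frac{c_\pi}{c_H}(J+\fout*Z).$$
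Put $U(t,\cdot)=\pi_{1+t}*(\fout*g)$ and $V(t,\cdot)=\pi_{1+t}*J'$. These functions are periodic, smooth, bounded and harmonic for $t\geq0$, and $U$ is positive with mean one. By the semigroup property of $(\pi_t)$,
$$\partial_tU=\pi_{1+t}*(\fout*\dot g)=\dv V.$$
Further, $|V(0,\cdot)|\leq C\fout*g\leq\Lambda U(0,\cdot)$ for some $\Lambda=\Lambda(d,K)\geq1$. As $\pi_t$ is positive, the inequality $|V|\leq\Lambda U$ persists for all $t\geq0$. Proposition \ref{prop:key} shows that the mean of $U(0,\cdot)^p$ is at most $2$. On the unit cube centered at $y\in\Z^m$ we have $U(0,\cdot)\geq c\fout(y)$. This bounds the mean of $\fout^p$, and Jensen's inequality transfers the bound to $\fin=H*\fout$.
\end{proof}

\section{The proofs}\label{sec:proofs}

\subsection{The case of a membrane}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Let $\Gamma_M=\{0,\ldots,M-1\}^m$. Consider the chain on $I\times\Gamma_M$ which makes one step of $(\varepsilon_j,y_j)$ in the environment $\omega$ and then reduces the position modulo $M$. All its transition probabilities are positive. So it has a unique invariant distribution $M^{-m}f_M(\varepsilon,y)$, which depends measurably on $\omega$. For $y\in\Gamma_M$ put
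$$\fin(y)=\sum_\varepsilon f_M(\varepsilon,y),\qquad q(y,u)=\frac1{\fin(y)}\sum_{\varepsilon,\varepsilon'}f_M(\varepsilon,y)\,q_{\theta_y\omega}(\varepsilon;\varepsilon',u),$$
and extend both periodically in $y$. Define $\fout$ by the first relation in \eqref{balance}. The second relation is the invariance of $f_M$, summed over the sides. In view of \eqref{mom}, Proposition \ref{prop:per} gives
\begin{equation}\label{Lp}
M^{-m}\sum_{\varepsilon\in I,\,y\in\Gamma_M}f_M(\varepsilon,y)^p\leq C\qquad P\text{-a.s.}
\end{equation}

Define a probability measure $Q_M$ on $\Omega\times I$ by
$$\int G\dd Q_M=M^{-m}E\sum_{\varepsilon\in I,\,y\in\Gamma_M}f_M(\varepsilon,y)G(\theta_y\omega,\varepsilon).$$
Let $p'=p/(p-1)$. By \eqref{Lp}, H\"older's inequality and stationarity, $|\int G\dd Q_M|\leq C\|G\|_{L^{p'}(P_I)}$. So the measures $Q_M$ have densities bounded in $L^p(P_I)$. A subsequence of these densities converges weakly to a probability density $f\in L^p(P_I)$. Put $Q=fP_I$.

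By \eqref{mom} and \eqref{H2}, a step from $y\in\Gamma_M$ ends outside $\Gamma_M$ with probability at most $r_M(y)=C/{\rm dist}(y,\Z^m\setminus\Gamma_M)$. Otherwise the reduction modulo $M$ has no effect. For bounded $G$, the invariance of $f_M$ and \eqref{Lp} therefore give
$$\Big|\int(\Pi G-G)\dd Q_M\Big|\leq C\sup|G|\,\Big(M^{-m}\sum_{y\in\Gamma_M}r_M(y)^{p'}\Big)^{1/p'}\to0,\qquad M\to\infty.$$
Since $\Pi G-G$ is bounded, $Q$ is invariant.

The invariance equation expresses $f(\omega,\varepsilon')$ as a linear combination, with positive coefficients, of all the values $f(\theta_y\omega,\varepsilon)$, $y\in\Z^m$, $\varepsilon\in I$. So, almost surely, $f(\omega,\varepsilon')=0$ forces all these values to vanish. The event that they all vanish is shift invariant and does not have probability one. By (M2) it has probability zero. Hence $Q$ is equivalent to $P_I$.

Suppose that $\Pi\one_A=\one_A$ almost everywhere. Positivity of the transition probabilities gives $\one_A(\theta_y\omega,\varepsilon')=\one_A(\omega,\varepsilon)$ for all $y,\varepsilon,\varepsilon'$ and almost all $\omega$. By (M2), $A$ is trivial. Thus $Q$ is ergodic. Any invariant probability measure absolutely continuous with respect to $P_I$ is then absolutely continuous with respect to $Q$, and so equals $Q$.
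\end{proof}

Let $\ba$ be given by \eqref{defa}. Clearly $\gamma=1$ if $w=\infty$. If $w<\infty$, then $|\gamma|<1$ because a sojourn can end on either side. Put
$$\Sigma_j=D_1+\ldots+D_j-j\ba,\qquad j\in\N_0.$$

\begin{lem}\label{lem:lln}
For $P$-almost every $\omega$ and all $A,T,\delta>0$,
$$\lim_{N\to\infty}\ \max_{\varepsilon\in I,\,|y|\leq AN}\P_\omega^{\varepsilon,y}\Big\{\max_{j\leq TN}|\Sigma_j|>\delta N\Big\}=0.$$
\end{lem}

\begin{proof}
The conditional mean of $D_{j+1}$ given the past is a bounded function of $(\theta_{y_j}\omega,\varepsilon_j)$, with $Q$-integral $\ba$. Its conditional variance is bounded. By Birkhoff's theorem and the strong law for martingales, $\Sigma_j/j\to0$ a.s.\ when the environment chain starts from $Q$. Since $Q$ is equivalent to $P_I$, this holds $\P_\omega^{\varepsilon,0}$-a.s.\ for all $\varepsilon$ and $P$-almost all $\omega$.

Fix a rational $\eta\in(0,1)$. If $j_0$ is large, then the set $\mathcal G$ of environments satisfying
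$$\min_{\varepsilon}\P_\omega^{\varepsilon,0}\{|\Sigma_j|\leq j_0+\eta j\text{ for all }j\}\geq1-\eta$$
has probability greater than $1/2$. Call $y$ \emph{good} if $\theta_y\omega\in\mathcal G$, and let $j_*$ be the first $j$ for which $y_j$ is good. We show that $j_*$ is small compared with $N$, for all starting points at once.

Tile $\R^m$ by the cubes $\eta^2N(i+[0,1)^m)$, $i\in\Z^m$. The set of indices $i$ for which the cube meets the ball $\{|y|\leq(A+1)N\}$ is finite and does not depend on $N$. By the multiparameter ergodic theorem, for $P$-almost every $\omega$ and large $N$, at least half of the sites in each of these cubes are good. By \eqref{H2}, a flight that starts with tangential coordinate in the ball ends at a good site with probability at least
$$c(\eta^2N)^m(\eta^2N)^{-d}=c/(\eta^2N).$$
Here and in the rest of the proof the constants do not depend on $\eta$.

Consider the first $\lfloor\eta N\rfloor$ sojourns and flights. By \eqref{mom},
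\begin{equation}\label{init}
\E_\omega^{\varepsilon,y}\sum_{j\leq\eta N}(|D_j|+|\ba|)\leq C\eta N.
\end{equation}
By \eqref{H2}, the probability that one of these flights is longer than $N$ is at most $C\eta$. The flights truncated at length $N$ are centered, with total variance at most $C\eta N^2$. By the inequalities of Markov and Kolmogorov, all these flights start in the ball with probability at least $1-C\eta$, provided $|y|\leq AN$. Hence, for large $N$,
$$\P_\omega^{\varepsilon,y}\{j_*>\eta N\}\leq C\eta+e^{-c/\eta}.$$
We use \eqref{init} before $j_*$ and the strong Markov property at $j_*$. This shows that, with probability at least $1-C\eta^{1/2}$,
$$\max_{j\leq TN}|\Sigma_j|\leq\eta^{1/2}N+j_0+\eta TN.$$
It remains to let $N\to\infty$ and then $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Fix $\omega$ as in Lemma \ref{lem:lln}, and start the walk from $x_N$. The steps $\zeta_1,\zeta_2,\ldots$ made during the flights are iid steps of a SRW. Let $\ell_n$ be the number of flights completed in the first $n$ of these steps.

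Contract the membrane to a single level: if $w<\infty$, add $we_1$ to every site below it. Let $\widehat X_0$ be the contracted position at the end of the first sojourn. Let $\widehat X_n$ be the contracted position after the step $\zeta_n$ or, if that step completes a flight, at the end of the ensuing sojourn. Then
\begin{equation}\label{dec}
\widehat X_n=\widehat X_0+\sum_{i=1}^n\zeta_i+\sum_{j=2}^{\ell_n+1}D_j.
\end{equation}
The level $z_n$ of $\widehat X_n$ never vanishes, and
\begin{equation}\label{dec2}
|z_n|=1+G_n+\ell_n,\qquad\text{where }G_n=\sum_{i=1}^n\sgn(z_{i-1})\,\zeta_i\cdot e_1.
\end{equation}
The sequence $(G_n)$ is a random walk with the same law as the level of a SRW. Since $|z_n|=1$ whenever $\ell_n$ has just increased, we have $\ell_n=-\min_{i\leq n}G_i$.

Rescale time by $N^2$ and space by $N/\sqrt d$. By Donsker's theorem the pair $(\sum_{i\leq n}\zeta_i,G_n)$ is tight. Let $(B,\widetilde B)$ be a subsequential limit. Both components are standard Brownian motions. By uniform integrability, the pair is a martingale in its own filtration. Along the same subsequence $\ell$ converges jointly to $L(t)=-\min_{s\leq t}\widetilde B(s)$. By \eqref{dec}, \eqref{dec2} and Lemma \ref{lem:lln}, $\widehat X-\widehat X_0$ converges to a process $Y$ with
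$$Y=B+\ba L,\qquad|Y_1|=\widetilde B+L.$$
In particular, $L$ increases only on the zero set of $Y_1$. Tanaka's formula, with $\sgn0=0$, gives $|Y_1|=\int\sgn(Y_1)\dd B_1+L^0$, where $L^0$ is the symmetric local time of $Y_1$ at zero. The decomposition of a continuous semimartingale is unique, so $L=L^0$. Thus $Y$ solves \eqref{skew}, and the whole sequence converges to $Y^{\ba}$.

It remains to restore the sojourns. For fixed $T$ the variables $\ell_{\lfloor TN^2\rfloor}/N$ are tight. By (M3), the duration of each sojourn has a bounded conditional third moment. Hence the sojourns in question have total duration $O(N)$ and maximal duration $o(N)$, in probability. Reinserting them changes time by $o(N^2)$ and position by $o(N)$, which does not affect the limit.
\end{proof}

\subsection{The case of strong sparsity}

We now work in the setting of Section \ref{sec:sparse}. Since $\rho\leq1/\kappa$, we can fix $s$ with
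\begin{equation}\label{s}
\beta<s<\min(1,2\beta),\qquad E\rho^s<1.
\end{equation}
With empty products equal to one, put
$$R_k=\sum_{j\leq k}\rho_{j+1}\cdots\rho_k,\qquad W_k=\sum_{j\leq k}\xi_j\rho_j\cdots\rho_k.$$
We have $E\xi^{s/2}<\infty$ and $E\rho^{s/2}<1$. By subadditivity, $ER_k^s<\infty$ and $EW_k^{s/2}<\infty$. Set $r(z)=\rho_k$ if $z=S_k$, and $r(z)=1$ if the level $z$ is not marked.

\begin{lem}\label{lem:cross}
Let the walk start on a level $z_0\in(a,b)$, and stop it when it reaches the level $a$ or $b$. The quenched mean time spent on a level $z\in(a,b)$ is at most $n^+(z)/\kappa$, where $n^+(z)$ is the quenched mean number of steps from the level $z$ to the level $z+1$. Moreover,
$$n^+(z)\leq\sum_{i=\max(z,z_0)}^{b-1}r(z+1)\cdots r(i).$$
\end{lem}

\begin{proof}
The stopping time has a finite mean, and the first claim holds, because $\omega_x(e_1)\geq\kappa$. Let $n^-(z)$ be the mean number of steps from the level $z$ to the level $z-1$. Then $n^-(z)\leq r(z)n^+(z)$ and $n^-(b)=0$. Crossings between two adjacent levels alternate in direction, so $n^+(z)\leq n^-(z+1)+\one_{\{z\geq z_0\}}$. The bound follows by downward induction on $z$.
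\end{proof}

For $k\in\Z$ let $\omega^k$ be obtained from $\omega$ by erasing the marks above $S_k$ and moving the level $S_k$ to $0$. The law of $\omega^k$ does not depend on $k$, and $\omega^k$ is independent of $\xi_{k+1}$.

\begin{lem}\label{lem:half}
For almost every $\mathcal D$, the conditional law of $\omega^0$ given $\mathcal D$ satisfies {\rm(M1)--(M3)} with $w=\infty$ and some $K=K(\mathcal D)$. Furthermore, $|v(\mathcal D)|\leq R_0/\kappa$.
\end{lem}

\begin{proof}
Condition (M1) is clear. Condition (M2) holds because a countable product of weakly mixing systems is ergodic. By \eqref{s}, Markov's inequality and the Borel--Cantelli lemma, for all $k\geq k_0(\mathcal D)$,
$$\rho_{-k+1}\cdots\rho_0\leq e^{-ck},\qquad\max_{-k\leq i\leq j\leq0}\rho_i\cdots\rho_j\leq k^C,\qquad|S_{-k}|\leq k^C.$$
Apply Lemma \ref{lem:cross} with $a=S_{-k}$ and $b=1$. From the level $0$, the probability of reaching $a$ before $b$ is at most $r(a+1)n^+(a+1)\leq e^{-ck}$. From any starting site, the mean exit time from the levels $(a,b)$ is at most $k^{C'}$ for a constant $C'$. By the Markov property,
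$$\P^x_{\omega^0}\{\tau>k\lceil2k^{C'}\rceil\}\leq2^{-k}+e^{-ck},\qquad k\geq k_0(\mathcal D),$$
for all $x$ on the level $0$. This implies (M3).

The local drift vanishes off the marked levels and has length at most one on them. So the mean displacement during a sojourn is bounded by the mean time spent on the marked levels. By Lemma \ref{lem:cross} with $a\to-\infty$, this time is at most $R_0/\kappa$. Now use \eqref{defa}.
\end{proof}

Write $v_k=v((\xi_j,\mu_j)_{j\leq k})$ for the vector associated with $\omega^k$. It is a measurable function of its arguments, being an almost sure limit of averages of sojourn displacements.

\begin{proof}[Proof of Theorem \ref{thm:3}]
By a \emph{piece} we mean a continuous path which starts at zero and has a finite lifetime, after which it is frozen. Pieces converge if their lifetimes converge and the paths converge uniformly. The \emph{size} of a piece is the square root of its lifetime plus its supremum norm. Let $Y^{h,v}$ be the piece obtained by stopping $Y^{(1,v)}$ when its first coordinate reaches $h$. Its law is continuous in $(h,v)$. Its mean lifetime is $h^2$ and its mean total local time is $h$, so its mean size is at most $Ch(1+|v|)$.

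By Lemma \ref{lem:half}, $\int|v|^\beta\nu({\rm d}v)<\infty$. Hence $\sum_{t_j\leq A}h_j(1+|v_j|)<\infty$ a.s.\ for every $A$, the sum being over the atoms of $\mathcal N$. So the pieces in \eqref{concat} with $t_j\leq A$ have summable sizes. Their total lifetime tends to infinity with $A$. Therefore \eqref{concat} converges locally uniformly and defines a continuous process.

For $k\geq1$ let $X^{N,k}$ be the piece formed by the increments of $X^N$ between the first visits of $X$ to the levels $S_{k-1}$ and $S_k$. Put
$$h_{N,k}=\sqrt d\,\xi_k/N,\qquad k_N=1/P\{\sqrt d\,\xi>N\}.$$
Fix $A,\eta>0$. An index $1\leq k\leq Ak_N$ is called \emph{large} if $h_{N,k}>\eta$, and \emph{small} otherwise.

\medskip\noindent{\sc Step 1: small gaps.}
Apply Lemma \ref{lem:cross} with $z_0=S_{k-1}$, $b=S_k$ and $a\to-\infty$. The passage from $S_{k-1}$ to $S_k$ has quenched mean duration at most $\xi_k(\xi_k+W_{k-1})/\kappa$; in particular, it is finite. The mean time spent on the marked levels during this passage is at most $\xi_kR_{k-1}/\kappa$. The walk is the sum of its accumulated drift and of a martingale whose increments have conditional variance at most one. By Doob's inequality,
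$$\E_\omega\,{\rm size}(X^{N,k})\leq CN^{-1}\big(\xi_kR_{k-1}+(\xi_kW_{k-1})^{1/2}\big).$$
The variable $\xi_k$ is independent of $(R_{k-1},W_{k-1})$. Thus
$$E\Big(\E_\omega\sum_{k\text{ small}}{\rm size}(X^{N,k})\Big)^s\leq CAk_NN^{-s}\big(E[\xi^s;\sqrt d\,\xi\leq\eta N]+1\big).$$
Since $k_N$ is regularly varying of index $\beta<s$, Karamata's theorem gives
\begin{equation}\label{small}
\limsup_{N\to\infty}E\Big(\E_\omega\sum_{k\text{ small}}{\rm size}(X^{N,k})\Big)^s\leq CA\eta^{s-\beta}.
\end{equation}
This holds for every $\eta>0$. The mean number of large indices tends to $A\eta^{-\beta}$. Taking $\eta$ large, we conclude that the total size of all pieces with $k\leq Ak_N$ is tight under $\P$.

\medskip\noindent{\sc Step 2: the parameters of the large gaps.}
We claim that
\begin{equation}\label{prm}
\sum_{k\geq1}\delta_{(k/k_N,\,h_{N,k},\,v_{k-1})}~\longrightarrow~\mathcal N
\end{equation}
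in distribution, for the vague topology on $[0,\infty)\times(0,\infty]\times\R^m$. We use the following case of \cite[Theorem 2.1]{DR}. Consider rows of stationary random elements with a fixed finite range of dependence. Suppose that $k_N$ times the marginal law converges vaguely. Suppose also that any two distinct elements both lie in a given compact set with probability $O(k_N^{-2})$. Then the time-space point process converges to the corresponding Poisson random measure.

Approximate $v_0$ in probability by a function $v_0'$ of finitely many pairs $(\xi_j,\mu_j)$, $j\leq0$, and let $v_k'$ be its shifts. The $\xi_k$ are independent, and $\xi_k$ is independent of $v'_{k-1}$. So the quoted result applies to $(h_{N,k},v'_{k-1})_{k\geq1}$. The mean number of large indices with $|v_{k-1}-v'_{k-1}|>\delta$ tends to $A\eta^{-\beta}P\{|v_0-v_0'|>\delta\}$, which can be made arbitrarily small. This proves \eqref{prm}.

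\medskip\noindent{\sc Step 3: the motion in the large gaps.}
Fix $A'>\eta$. Start the walk in the environment $\omega^k$ from $(0,y)$, and stop it on the level $hN/\sqrt d$, assumed to be an integer. Consider the Prokhorov distance between the law of the rescaled piece and that of $Y^{h,v_k}$. Let $\delta_{N,k}$ be the supremum of this distance over $|y|\leq A'N$ and admissible $h\in[\eta,A']$.

The hitting time of a level is almost surely a continuous functional at a reflected Brownian path. So Lemma \ref{lem:half} and the second assertion of Theorem \ref{thm:1} give $\delta_{N,0}\to0$ a.s. Since $\delta_{N,k-1}\leq1$ is independent of $\xi_k$ and distributed as $\delta_{N,0}$,
\begin{equation}\label{large}
E\sum_{k\text{ large}}\delta_{N,k-1}\leq Ak_NP\{h_{N,1}>\eta\}\,E\delta_{N,0}\to0.
\end{equation}

Between the first visits to $S_{k-1}$ and $S_k$, the walk in $\omega$ moves as the walk in $\omega^{k-1}$. Consider the event that, for all large indices, $h_{N,k}\leq A'$ and the passage starts with tangential coordinate of length at most $A'N$. By Step 1, its annealed probability is close to one for all large $N$ if $A'$ is large. We apply the strong Markov property to the large indices in turn, use \eqref{large}, and let $A'\to\infty$. It follows that the Prokhorov distance between the quenched joint law of $(X^{N,k})_{k\text{ large}}$ and the product of the laws of $Y^{h_{N,k},v_{k-1}}$ tends to zero in $P$-probability.

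\medskip\noindent{\sc Step 4: conclusion.}
Let $X^{N;A,\eta}$ be the concatenation of the pieces with large indices. Let $\mathcal Y^{A,\eta}$ be the concatenation of the pieces of $\mathcal Y$ with $t_j\leq A$ and $h_j>\eta$. Concatenation of finitely many pieces is continuous. By Steps 2 and 3, the quenched law of the piece $X^{N;A,\eta}$ converges in distribution to the conditional law of $\mathcal Y^{A,\eta}$ given $\mathcal N$. Also, $\mathcal Y^{A,\eta}\to\mathcal Y$ locally uniformly a.s., as first $\eta\to0$ and then $A\to\infty$.

Fix $T>0$ and $\delta\in(0,1)$. Suppose that the lifetime of $X^{N;A,\eta}$ exceeds $T$, and that the pieces with small indices have total size at most $\delta$. Their total lifetime is then at most $\delta^2$, and
$$\sup_{t\leq T}|X^N(t)-X^{N;A,\eta}(t)|\leq\delta+\sup_{t,t'\leq T,\ |t-t'|\leq\delta^2}|X^{N;A,\eta}(t)-X^{N;A,\eta}(t')|.$$
Let successively $N\to\infty$, $\eta\to0$ and $A\to\infty$. By \eqref{small} and the previous paragraph, the annealed probability of the two suppositions tends to one. The supremum on the right converges in distribution to the modulus of continuity of $\mathcal Y$ at $\delta^2$. Since $\delta$ is arbitrary, the left-hand side tends to zero in $\P$-probability in this iterated limit. By Markov's inequality, the Prokhorov distance between the quenched laws of $X^N$ and $X^{N;A,\eta}$ tends to zero in $P$-probability in the same sense. The standard approximation theorem \cite[Theorem 3.2]{Bil} completes the proof.
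\end{proof}

\end{document}
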